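# Gap solitons in three-dimensional photonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the time-harmonic Maxwell equations with a focusing Kerr nonlinearity have exponentially localized solutions at every frequency in every band gap of a three-dimensional photonic crystal. There is a ground state, and there are infinitely many geometrically distinct solutions. We assume no rotational symmetry, smallness, or proximity to a band edge. The material tensors need only be bounded, measurable and uniformly positive, and the Kerr coefficient may vanish on part of the cell.

For saturable media, focusing or defocusing, we give a necessary and sufficient condition for existence. For the Sobolev-critical quintic law we obtain a ground state at every gap frequency. This last result rests on a proof that the extremals of the Mederski–Szulkin inequality decay faster, in integral norms, than the Aubin–Talenti functions.

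## 1. Introduction

### 1.1 The problem and earlier results

A monochromatic electric field $\operatorname{Re}(u(x)e^{-i\omega t})$, in a medium that responds to the time-averaged intensity, satisfies
$$
\operatorname{curl}(\mu^{-1}\operatorname{curl}u)-\lambda\varepsilon u=f(x,u),\qquad \lambda=\omega^2. \tag{1.1}
$$
The basic example is the Kerr law $f=\lambda\chi(x)|u|^2u$. In a photonic crystal the coefficients are periodic, and the linear spectrum can have gaps; Filonov [14] proved this for piecewise constant coefficients. A *gap soliton* is a localized solution whose frequency lies in a gap. In three dimensions such solutions were predicted from envelope approximations [1].

The variational theory of (1.1) in general bounded domains began with Bartsch and Mederski [4]; see the survey [6]. The closest known results are these.

* **Bounded domains.** Ground and bound states were found in [4, 5]. The method needs the fields with $\operatorname{div}(\varepsilon u)=0$ to embed compactly in $L^p$, where $p$ is the growth exponent of the nonlinear energy. This can fail at material interfaces [10].
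* **Crystals of dimension one or two.** Pankov [21] treated all gap frequencies for the polarization that reduces (1.1) to a scalar equation. He also raised the problem of saturable media. Dohnal and Romani [12] constructed small vectorial solitons near band edges of two-dimensional crystals.
* **Cylindrically symmetric media.** Bartsch, Dohnal, Plum and Reichel [3] found azimuthal solutions in media that are periodic along the axis. Their symmetry excludes three-dimensional crystals.
* **The whole space without symmetry.** The permittivity is small and decaying in [18], absent in [19, 20], and constant in Mandel's work [17] on $L^p$ solutions. None of these media has a band gap.

To my knowledge, no existence theorem for gap solitons of (1.1) in a three-dimensional crystal was known, even for smooth coefficients or near a band edge.

### 1.2 Setting

Fields take values in $\mathbb F^3$, where $\mathbb F=\mathbb R$ or $\mathbb C$. We write $a\cdot b=\operatorname{Re}\sum a_i\bar b_i$ and regard all spaces as real.

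Let $\Lambda\subset\mathbb R^3$ be a discrete subgroup of rank $d$. Let $\Omega$ be a nonempty $\Lambda$-invariant open set with Lipschitz (possibly empty) boundary, such that $\overline\Omega/\Lambda$ is compact. The main case is $\Omega=\mathbb R^3$ and $d=3$. Cavities, waveguides and slabs with conducting walls correspond to $d=0,1,2$. The $\mathbb F^{3\times3}$-valued functions $\varepsilon,\mu$ are measurable, $\Lambda$-periodic, Hermitian, bounded and uniformly positive definite.

Let $H=H_0(\operatorname{curl};\Omega)$, which encodes the condition $\nu\times u=0$ on $\partial\Omega$. Let $M=M_\varepsilon=\varepsilon^{-1}\operatorname{curl}\mu^{-1}\operatorname{curl}$ be the self-adjoint operator in the $\varepsilon$-weighted space $L^2(\Omega)$ with form domain $H$. **Throughout, $\lambda>0$ and $\lambda\notin\operatorname{spec}M$.**

We take $f=\nabla_uF$ and use the following hypotheses.

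**(F1)** $F\ge0$ is measurable and $\Lambda$-periodic in $x$, and even, convex and $C^1$ in $u$. Moreover $F=o(|u|^2)$ as $u\to0$, uniformly in $x$, and $f\cdot u\le pF$ for some $p\in(2,6]$.

**(F2)** $f\cdot u\ge\theta F$ for some $\theta>2$. There is a ball $B_*\Subset\Omega$ with $\inf\{F(x,u):x\in B_*,\ |u|=1\}>0$.

Both hold for $F=\chi(x)|u|^p$ if $\chi\ge0$ is bounded, periodic, and bounded away from zero on some ball. They also hold for the polarization-dependent Kerr law $F=\chi(x)(2|u|^4+|u^Tu|^2)$, which is the time average of $8\chi|\operatorname{Re}(ue^{-i\omega t})|^4$.

We usually suppress $x$, and put
$$
Q(u,h)=\int_\Omega\big(\mu^{-1}\operatorname{curl}u\cdot\operatorname{curl}h-\lambda\varepsilon u\cdot h\big),\qquad N(u)=\int_\Omega F(u),
$$
$$
J(u)=\tfrac12Q(u,u)-N(u),\qquad \mathcal E=\{u\in H:N(u)<\infty\}.
$$
A *solution* is a field $u\in\mathcal E$ with $Q(u,h)=\int f(u)\cdot h$ for all $h\in\mathcal E$. A *ground state* minimizes $J$ among nonzero solutions. Two solutions are *geometrically distinct* if they are not related by a lattice translation and a constant factor of modulus one.

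### 1.3 Results

**Theorem A.** *Assume (F1) with $p<6$, and (F2).*

1. *Equation (1.1) has a ground state.*
2. *It has infinitely many geometrically distinct solutions. More precisely, either $J$ is unbounded on the set of solutions, or there are uncountably many geometrically distinct solutions.*
3. *For every solution $u$ there is $\alpha>0$ such that*
$$
\int_\Omega e^{\alpha|x|}\big(|u|^2+|\operatorname{curl}u|^2+F(u)\big)<\infty. \tag{1.2}
$$

Every nonzero solution has $J(u)>0$, and hence a nonzero magnetic field.

**Theorem B (saturable media).** *Let $\chi\ge0$ be bounded, measurable and periodic, and let $\sigma=\pm1$. If $\sigma=-1$, assume $\frac98\chi\,\mathrm{Id}\le(1-\kappa)\varepsilon$ for some $\kappa\in(0,1)$. Then*
$$
\operatorname{curl}(\mu^{-1}\operatorname{curl}u)=\lambda\Big(\varepsilon+\sigma\chi\frac{|u|^2}{1+|u|^2}\Big)u \tag{1.3}
$$
*has a nonzero solution in $H$ if and only if*
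$$
\lambda\in\operatorname{spec}M_{\varepsilon+\sigma t\chi}\quad\text{for some }t\in(0,1). \tag{1.4}
$$
*If (1.4) holds and $d\ge1$, there are infinitely many geometrically distinct solutions. All solutions decay exponentially in $H(\operatorname{curl})$.*

Thus a soliton exists exactly when saturation can move a band across the frequency. The assumption for $\sigma=-1$ says that the constitutive law is strongly monotone.

**Theorem C (critical exponent).** *Let $\Omega=\mathbb R^3$, $\mathbb F=\mathbb R$ and $f=\chi(x)|u|^4u$, with $\chi$ measurable, periodic and $\inf\chi>0$. Suppose that $\mu\le\mu_0\,\mathrm{Id}$ and $\chi\le\chi_0$ for constants $\mu_0,\chi_0$, with equality in both on some ball. Then (1.1) has a ground state, and every solution satisfies (1.2).*

This covers constant $\mu$ and $\chi$ with arbitrary periodic $\varepsilon$. The corresponding theorem of Chabrowski and Szulkin [9] for the Schrödinger equation requires dimension at least four. Dimension three is accessible here because of the following result.

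**Theorem D.** *There is $\gamma>\frac12$ such that every real solution of $\operatorname{curl}\operatorname{curl}U=|U|^4U$ on $\mathbb R^3$ with $U\in L^6$ and $\operatorname{curl}U\in L^2$ satisfies*
$$
\|U\|_{L^6(|x|>R)}=O(R^{-\gamma}),\qquad \|\operatorname{curl}U\|_{L^2(|x|>R)}=O(R^{-3/2}).
$$

For an Aubin–Talenti function and its gradient, both tails have exact order $R^{-1/2}$. The decay of $U$ was asked about in [20, Problem 2] and left open in [16]. Theorem D settles the comparison with the scalar case in integral form. We do not determine the optimal $\gamma$.

We do not treat frequencies inside the bands, the unsaturated defocusing Kerr law, or higher harmonics.

### 1.4 Method

As in [4, 5, 19, 24], we maximize $J$ over the negative space of $Q$. The main obstacle is that $N$ may be infinite on the spectral components of a field. Lemma 2.2 overcomes it: every field in the positive space lies in $H^1$ after adding a gradient of arbitrarily small relative norm. This yields one test field, in (2.3), that gives the a priori bounds, the exponential decay and the critical compactness threshold.

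## 2. A gauge lemma

We write $\|\cdot\|_q$ for the $L^q$ norm, $\tau_ku=u(\cdot+k)$, $B_R=\{|x|<R\}$ and $E_R=\{|x|>R\}$.

Split $H=X\oplus Z$ into the spectral subspaces of $M$ above and below $\lambda$, and write $u=u^++u^-$. Since $|t-\lambda|$ is comparable to $1+t$ on $\operatorname{spec}M$,
$$
\|u\|^2=Q(u^+,u^+)-Q(u^-,u^-)
$$
defines an equivalent, translation-invariant Hilbert norm on $H$. Its inner product is denoted by $(\cdot,\cdot)$. We have
$$
\nabla H_0^1(\Omega)\subset\ker M\subset Z,\qquad X\subset\mathcal V:=\{v\in H:\operatorname{div}(\varepsilon v)=0\}.
$$
For $j\in H^*$ define $\mathcal Rj\in H$ by $Q(\mathcal Rj,h)=\langle j,h\rangle$. If $w=\mathcal Rj$, then $\|w\|$, $\|w^+\|$ and $\|w^-\|$ are the norms of $j$ on $H$, $X$ and $Z$, and
$$
\langle j,\mathcal Rj\rangle=\|w^+\|^2-\|w^-\|^2. \tag{2.1}
$$

The first lemma is a form of the Birman–Solomyak decomposition [7] and of Weber's compactness theorem [25].

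**Lemma 2.1.** *Let $H_R$ consist of the $h\in H$ that vanish outside $B_R$. Let $Y_R=\{h\in H_R:\operatorname{div}(\varepsilon h)\in L^2(\Omega)\}$, with its graph norm. There are bounded linear maps $b:H_R\to H_0^1(\Omega)^3$ and $\phi:H_R\to H_0^1(\Omega)$, with values supported in $B_{R+1}$, such that*
$$
h=b(h)+\nabla\phi(h).
$$
*The restriction of $\phi$ to $Y_R$ is compact. In particular, $Y_R$ embeds compactly in $L^2$. The same holds with $\mu$ in place of $\varepsilon$.*

*Proof.* Extend $h$ by zero. Then $h=b_0+\nabla\psi$, where
$$
b_0=(1-\Delta)^{-1}(h+\operatorname{curl}\operatorname{curl}h),\qquad \psi=-(1-\Delta)^{-1}\operatorname{div}h
$$
belong to $H^1(\mathbb R^3)$. Outside $\overline\Omega$ we have $\nabla\psi=-b_0$, so $\psi$ is in $H^2$ there. By periodicity the boundary is uniformly Lipschitz. Stein's operator [23, Ch. VI] therefore extends this restriction to $\tilde\psi\in H^2(\mathbb R^3)$. If $\Omega=\mathbb R^3$, take $\tilde\psi=0$.

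Both $b_1=b_0+\nabla\tilde\psi$ and $\phi_1=\psi-\tilde\psi$ vanish outside $\Omega$, so they lie in $H_0^1(\Omega)$. Choose $\eta\in C_c^\infty(B_{R+1})$ equal to $1$ on $B_R$, and set $b=\eta b_1-\phi_1\nabla\eta$ and $\phi=\eta\phi_1$.

If $h_n\rightharpoonup0$ in $Y_R$, then $b_n=b(h_n)$ and $\phi_n=\phi(h_n)$ tend to zero in $L^2$ by Rellich's theorem. Hence
$$
\int\varepsilon\nabla\phi_n\cdot\nabla\phi_n=-\int\operatorname{div}(\varepsilon h_n)\cdot\phi_n-\int\varepsilon b_n\cdot\nabla\phi_n\to0.\qquad\square
$$

Fix $R$ and $\eta_0\in C_c^\infty(B_R)$ with $\sum_{k\in\Lambda}\tau_k\eta_0=1$ on $\Omega$. Every $v\in\mathcal V$ decomposes as
$$
v=\sum_k\tau_{-k}h_k,\qquad h_k=\eta_0\tau_kv,\qquad \sum_k\|h_k\|_{Y_R}^2\le C\|v\|^2. \tag{2.2}
$$
In particular, $\mathcal V$ embeds compactly in $L^2_{\rm loc}(\overline\Omega)$.

**Lemma 2.2.** *For each $\delta>0$ there is a bounded linear map $T_\delta:\mathcal V\to H_0^1(\Omega)^3$, commuting with lattice translations, such that*
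$$
v-T_\delta v\in\nabla H_0^1(\Omega),\qquad \|v-T_\delta v\|\le\delta\|v\|.
$$

*Proof.* The operator $\phi:Y_R\to H_0^1(\Omega)$ is compact, and its range lies in the closure of $C_c^\infty(\Omega\cap B_{R+2})$. It is therefore a norm limit of finite-rank operators $\phi'$ with range in $C_c^\infty(\Omega\cap B_{R+2})$. Each such $\phi'$ is bounded into $H^2$. Put
$$
T_\delta v=\sum_k\tau_{-k}\big(b(h_k)+\nabla\phi'(h_k)\big).
$$
The supports have bounded overlap, independently of $\phi'$. By (2.2), $T_\delta$ is bounded into $H_0^1$. Moreover $v-T_\delta v=\nabla\sum_k\tau_{-k}(\phi-\phi')(h_k)$ has norm at most $C\|\phi-\phi'\|\,\|v\|$. Choose $\phi'$ close enough to $\phi$. $\square$

Let $u\in H$ and $a=T_\delta u^+$. Since $Q(u,2u^+-u)=\|u\|^2$ and $a-u^+\in Z$,
$$
Q(u,2a-u)\ge\|u\|^2-2\delta\|u^-\|\|u^+\|\ge(1-\delta)\|u\|^2. \tag{2.3}
$$

We say that a bounded sequence $(v_n)$ in $\mathcal V$ *vanishes* if $\tau_{k_n}v_n\rightharpoonup0$ for every sequence $(k_n)$ in $\Lambda$. In that case Rellich's theorem shows that $T_\delta v_n\to0$ in $L^2$ on unit balls, uniformly in their centres. Lions' lemma [15, Lemma I.1] then gives
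$$
T_\delta v_n\to0\quad\text{in }L^q,\qquad 2<q<6. \tag{2.4}
$$

## 3. The reduced functional

In this section we assume only (F1). The value $p=6$ is allowed unless stated otherwise.

Put $P=f(u)\cdot u$, so that $F\le P\le pF$. For $t\ge1$, $q\in[p,6]$ and $\delta>0$, hypothesis (F1) gives
$$
F(tu)\le t^pF(u),\qquad F(u)\le\delta|u|^2+C_\delta|u|^q. \tag{3.1}
$$
Thus $\mathcal E$ is a vector space. It contains $H_0^1(\Omega)^3$ and is stable under multiplication by bounded real Lipschitz functions.

Convexity and evenness give
$$
|f(u)\cdot h|\le P+F(h). \tag{3.2}
$$
Take $h$ parallel to $f(u)$, with $|h|=\min\{(P/\delta)^{1/2},(P/C_\delta)^{1/q}\}$. This yields
$$
|f(u)|\le3\max\{\delta^{1/2}P^{1/2},\ C_\delta^{1/q}P^{1/q'}\}, \tag{3.3}
$$
where $q'$ is the conjugate exponent. (If $P=0$, then $F(u)=0$ and so $f(u)=0$.) Consequently, a bound on $N(u)$ gives a bound on $f(u)$ in $L^2+L^{q'}$.

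For $v\in X$ define
$$
\Psi(v)=\min_{z\in Z}\Big(\tfrac12\|z\|^2+N(v+z)\Big),\qquad \Phi(v)=\tfrac12\|v\|^2-\Psi(v).
$$
The choice $z=T_\delta v-v$ shows that
$$
0\le\Psi(v)\le\tfrac12\delta^2\|v\|^2+N(T_\delta v). \tag{3.4}
$$
Since $N$ is convex and lower semicontinuous, there is a unique minimizer $z(v)$. Put $u(v)=v+z(v)\in\mathcal E$, so that $\Phi(v)=J(u(v))$.

**Lemma 3.1.** *The function $\Psi$ is convex, even, $\Lambda$-invariant, $C^1$, bounded on bounded sets, and $o(\|v\|^2)$ at $0$. With $u=u(v)$,*
$$
\Phi'(v)h^+=Q(u,h)-\int f(u)\cdot h\qquad(h\in\mathcal E). \tag{3.5}
$$
*The map $v\mapsto u(v)$ is a bijection from the critical points of $\Phi$ to the solutions. If $p<6$, then $\Psi(v_n)\to0$ for every vanishing sequence.*

*Proof.* Convexity and the symmetries are clear. The bounds and the last assertion follow from (3.1), (3.4) and (2.4). In particular $\Psi$ is continuous. So is $z(\cdot)$, because
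$$
\tfrac18\|z(v)-z(v')\|^2\le\tfrac12\Psi(v)+\tfrac12\Psi(v')-\Psi\big(\tfrac{v+v'}2\big).
$$

For $h\in\mathcal E$ we have
$$
\Psi(v+th^+)\le\tfrac12\|z(v)+th^-\|^2+N(u+th),
$$
with equality at $t=0$. The left side is convex in $t$ and the right side is differentiable. Hence both have derivative $(z(v),h^-)+\int f(u)\cdot h$ at $0$. Taking $h=T_1v'$ with $v'\in X$ shows that $\Psi$ has a bounded Gâteaux derivative, and (3.5) follows.

To prove continuity of the derivative, let $v_n\to v$ and $u_n=u(v_n)$. Then $u_n\to u$ in $H$ and $N(u_n)\to N(u)$. Along a subsequence, $u_n\to u$ a.e., $F(u_n)\to F(u)$ in $L^1$, and $F(u_n)$ has an integrable majorant. By (3.3) and dominated convergence, $f(u_n)\to f(u)$ in $L^2+L^{6/5}$. Since $T_1$ is bounded into $L^2\cap L^6$, we obtain $\Psi'(v_n)\to\Psi'(v)$.

Critical points give solutions by (3.5). Conversely, if $u\in\mathcal E$ satisfies the equation for all $h\in Z\cap\mathcal E$, convexity gives $u=u(u^+)$. So every solution comes from a critical point. $\square$

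Taking $h=u$ in (3.5) gives
$$
I(v):=\Phi(v)-\tfrac12\Phi'(v)v=\int\big(\tfrac12f(u)\cdot u-F(u)\big). \tag{3.6}
$$
Taking $h=2T_\delta v-u$ and using (2.3) gives
$$
(1-\delta)\|u\|^2\le\int\big(2f(u)\cdot T_\delta v-f(u)\cdot u\big)+\Phi'(v)v. \tag{3.7}
$$

The next proof tests with gradients, as in [20, Theorem 3.1].

**Lemma 3.2.** *Let $p<6$ and $v_n\rightharpoonup v$ in $X$. Then $u(v_n)\to u(v)$ in $L^2_{\rm loc}(\overline\Omega)$, and $\Phi'(v_n)\rightharpoonup\Phi'(v)$.*

*Proof.* The fields $u_n=u(v_n)$ are bounded in $H$, and $N(u_n)$ is bounded. Pass to a subsequence with $u_n\rightharpoonup u\in\mathcal E$. For $0\le\eta\in C_c^\infty(\mathbb R^3)$, Lemma 2.1 gives
$$
\eta(u_n-u)=b_n+\nabla\phi_n,
$$
where $b_n$ is bounded in $L^6$ and tends to zero in $L^q$ for $q<6$. Since $\nabla\phi_n\in Z\cap\mathcal E$, formula (3.5) implies
$$
\int\big(\lambda\varepsilon u_n+f(u_n)\big)\cdot\nabla\phi_n=0. \tag{3.8}
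$$
As $f(u_n)$ is bounded in $L^2+L^{p'}$, it follows that
$$
\int\eta\big(\lambda\varepsilon u_n+f(u_n)\big)\cdot(u_n-u)\to0.
$$
Now $f(u_n)\cdot(u_n-u)\ge F(u_n)-F(u)$, and $\int\eta F(\cdot)$ is weakly lower semicontinuous. Therefore $\limsup\int\eta\varepsilon u_n\cdot(u_n-u)\le0$. This proves that $u_n\to u$ in $L^2_{\rm loc}$, and we may assume convergence a.e.

For $h\in\mathcal E$ and any $t\ge1$, (3.2) gives
$$
|f(u_n)\cdot h|\le t^{-1}\big(pF(u_n)+F(th)\big).
$$
The sequence on the left is thus uniformly integrable and tight. By Vitali's theorem, the right side of (3.5) passes to the limit. Taking $h\in Z\cap\mathcal E$ identifies $u=u(v)$, and general $h$ gives the convergence of $\Phi'(v_n)$. $\square$

We bound $\Phi$ from above by a dual functional; compare [2, 17]. Let $F^*(x,\cdot)$ be the convex conjugate of $F(x,\cdot)$, and put $N^*(j)=\int F^*(j)$.

**Lemma 3.3.** *Suppose that $j\in H^*$ acts on $\mathcal E$ by integration against a field, also denoted by $j$. Then*
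$$
\Phi\big((\mathcal Rj)^+\big)\le N^*(j)-\tfrac12\langle j,\mathcal Rj\rangle.
$$
*If the right side tends to $-\infty$ at infinity on an $n$-dimensional space of such $j$, then $\Phi$ does so on an $n$-dimensional subspace of $X$.*

*Proof.* Let $w=\mathcal Rj$ and $u=u(w^+)=w+\zeta$, where $\zeta\in Z$. By the Fenchel–Young inequality,
$$
J(u)\le\tfrac12Q(u,u)-Q(w,u)+N^*(j)=\tfrac12Q(\zeta,\zeta)-\tfrac12Q(w,w)+N^*(j),
$$
and $Q(\zeta,\zeta)\le0$. In the last assertion, $j\mapsto(\mathcal Rj)^+$ is injective on the given space because $\Phi(0)=0$. $\square$

**Lemma 3.4.** *Every solution satisfies (1.2).*

*Proof.* Let $V=|f(u)|^2/P$, with $V=0$ where $P=0$. For real $\eta$ and $a\in\mathbb F^3$,
$$
2\eta f(u)\cdot a-\eta^2P\le V|a|^2. \tag{3.9}
$$
By (3.3), $V\le\delta+C_\delta P^{2/3}$ for every $\delta>0$. Since $P\in L^1$, the Hölder and Sobolev inequalities give
$$
\int_{\Omega\cap E_R}V|a|^2\le o(1)\|a\|_{H^1}^2\qquad(R\to\infty), \tag{3.10}
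$$
uniformly for $a\in H_0^1(\Omega)^3$.

Put $e(R)=\int_{\Omega\cap E_R}(|u|^2+|\operatorname{curl}u|^2+P)$ and $\rho^2=e(R)-e(R+1)$. Let $\eta=\min\{1,(|x|-R)_+\}$ and $w=\eta u$. By the product rule,
$$
|Q(w,h)-Q(u,\eta h)|\le C\rho\|h\|\qquad(h\in H). \tag{3.11}
$$
Take $a=T_{1/2}w^+$ and $h=2a-w\in\mathcal E$. From (2.3), the equation and (3.9),
$$
\tfrac12\|w\|^2\le\int\eta f(u)\cdot(2a-\eta u)+C\rho\|w\|\le\int_{\Omega\cap E_R}V|a|^2+C\rho\|w\|.
$$
By (3.10), $\|w\|\le C\rho$ for large $R$. Taking $h=w$ in (3.11) then gives $\int\eta^2P\le C\rho^2$. Hence $e(R+1)\le C\big(e(R)-e(R+1)\big)$ for large $R$, so $e$ decays exponentially. $\square$

## 4. A critical point theorem

Let $\mathcal X$ be a closed $\Lambda$-invariant subspace of $\mathcal V$, and let $\Phi=\frac12\|\cdot\|^2-\Psi$ be a functional on $\mathcal X$. Write $\Gamma(v)=(1+\|v\|)\|\Phi'(v)\|$, and let $\mathcal C$ be the set of critical points. We assume:

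* **(P1)** $\Psi\ge0$ is convex, even, $\Lambda$-invariant, $C^1$, bounded on bounded sets, and $o(\|v\|^2)$ at $0$.
* **(P2)** $\Psi(v_n)\to0$ for every vanishing sequence.
* **(P3)** $\Phi'$ is weakly sequentially continuous. The function $I(v)=\Phi(v)-\frac12\Phi'(v)v$ is nonnegative and weakly sequentially lower semicontinuous.
* **(P4)** For every $c$, the set $\{\Phi\le c,\ \Gamma\le1\}$ is bounded.

Fix a bounded measurable set $\Omega_0$ whose lattice translates partition $\Omega$. The seminorm $m(v)=\|v\|_{L^2(\Omega_0)}$ is weakly sequentially continuous on $\mathcal V$.

**Proposition 4.1.** *Assume (P1)–(P4).*

*(a) If $\Phi$ takes a negative value, then $\mathcal C\setminus\{0\}$ is nonempty and $\Phi$ attains its infimum on it.*

*(b) Suppose that $\Phi\to-\infty$ at infinity on subspaces of arbitrarily large finite dimension. Then $\Phi(\mathcal C)$ is unbounded or $m(\mathcal C)$ is uncountable.*

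*Proof.* By convexity, $\Psi'(v)v\le\Psi(2v)$. Hence nonzero critical points are bounded away from zero. We also have
$$
\Phi'(v_n)\to0\ \text{ and }\ (v_n-v)\text{ vanishes}\quad\Longrightarrow\quad v_n\to v. \tag{4.1}
$$
Indeed, put $h_n=v_n-v$. For each $t>0$, convexity and (P2) give
$$
t\Psi'(v_n)h_n\le\Psi(th_n)+\Psi'(v_n)v_n\le o(1)+C,
$$
with $C$ independent of $t$. Thus $\limsup\Psi'(v_n)h_n\le0$, while $\|h_n\|^2=\Psi'(v_n)h_n+o(1)$.

(a) The mountain pass theorem in Cerami's form [13, Ch. IV] gives a sequence with $\Phi(v_n)\to c>0$ and $\Gamma(v_n)\to0$. It is bounded by (P4), and does not vanish by (4.1). After translations, a subsequence has a nonzero weak limit, which is critical by (P3).

The same argument applies to a minimizing sequence for $\Phi$ on $\mathcal C\setminus\{0\}$. Its nonzero weak limit is a minimizer, since $\Phi=I$ on $\mathcal C$.

(b) Suppose that $\Phi<b$ on $\mathcal C$ and that $m(\mathcal C)$ is countable. As in [11, 24], we use the scarcity of solutions to obtain compactness along a flow.

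*Step 1: a forbidden interval.* The set $\mathcal C$ is bounded and weakly sequentially closed, so $m(\mathcal C)$ is compact. By (4.1), there is $\beta_0>0$ such that $\sup_km(\tau_kw)>\beta_0$ for all $w\in\mathcal C\setminus\{0\}$. Choose $0<\alpha<\beta<\beta_0$ with $[\alpha,\beta]\cap m(\mathcal C)=\emptyset$.

*Step 2: a retraction.* On $\mathcal X\setminus\mathcal C$ choose an odd, locally Lipschitz pseudogradient field $W$ with
$$
\|W(v)\|\le1+\|v\|,\qquad \Phi'(v)W(v)\ge\tfrac12\Gamma(v).
$$
Solutions of $\dot v=-W(v)$ can be continued as long as $\Phi\ge b$. We claim that each one starting in $\{\Phi>b\}$ reaches the level $b$.

Suppose that $v(t)$ does not. Then $\int_0^\infty\Gamma(v(t))\,dt<\infty$. By (P4), $v(t)$ is bounded outside a set of times of finite measure. Since $\log(1+\|v(t)\|)$ is Lipschitz, the whole trajectory is bounded. The functions $t\mapsto m(\tau_kv(t))$ are therefore uniformly Lipschitz, and each needs at least a fixed time $t_0>0$ to cross $[\alpha,\beta]$.

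There is $c_1>0$ such that $\Gamma(v(t))\ge c_1$ whenever $m(\tau_kv(t))\in[\alpha,\beta]$ for some $k$. Otherwise a weak limit of translates would be a critical point contradicting Step 1.

Choose $T$ with $\int_T^\infty\Gamma(v(t))\,dt<c_1t_0$. No crossing occurs after time $T$. For all but finitely many $k$ we have $m(\tau_kv(T))<\alpha$, and for these $k$,
$$
m(\tau_kv(t))\le\beta\qquad(t\ge T). \tag{4.2}
$$

Choose $t_n\to\infty$ such that $v_n=v(t_n)$ satisfies $\Gamma(v_n)\to0$ and $v_n\rightharpoonup v_\infty$. If $|k_n|\to\infty$, every weak limit point $w$ of $\tau_{k_n}v_n$ is critical and has $\sup_km(\tau_kw)\le\beta$ by (4.2). Hence $w=0$. It follows that $(v_n-v_\infty)$ vanishes. By (4.1), $v_n\to v_\infty$, which is then a critical point with $\Phi\ge b$. This contradiction proves the claim.

The flow crosses the level $b$ transversally, so the hitting time is continuous. We obtain an odd continuous retraction $r:\mathcal X\to\{\Phi\le b\}$.

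*Step 3: a contradiction with the Borsuk–Ulam theorem.* Fix $\rho$ with $\rho^2/2=b+1$, and let $\mathcal A=\{\|v\|=\rho,\ \Phi(v)\le b\}$. Then $\Psi\ge1$ on $\mathcal A$.

Let $(e_i)_{i\ge1}$ enumerate the lattice translates of an orthonormal basis of $L^2(\Omega_0)$. By (P2), there is $s>0$ such that $\sup_i|\langle v,e_i\rangle_{L^2}|>s$ for every $v\in\mathcal A$. By Bessel's inequality, at most $n$ of these coefficients exceed $s$ in modulus, with $n$ independent of $v\in\mathcal A$. Put $\vartheta(t)=\operatorname{sign}(t)(|t|-s)_+$ and
$$
\pi(v)=\sum_i\vartheta\big(\langle v,e_i\rangle_{L^2}\big)\,(1,i,\dots,i^{n-1})\in\mathbb R^n.
$$
The sum is locally finite, so $\pi$ is odd and continuous. It has no zero on $\mathcal A$, because any $n$ of these Vandermonde vectors are independent.

Let $Y$ be a subspace of dimension $n+1$ on which $\Phi\to-\infty$. Then $\{y\in Y:\|r(y)\|<\rho\}$ is a bounded, symmetric, open neighbourhood of $0$ in $Y$, and $r$ maps its boundary into $\mathcal A$. So the odd map $\pi\circ r$ has no zero on that boundary. This contradicts the Borsuk–Ulam theorem. $\square$

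A class of geometrically equivalent solutions contributes only countably many values of $m$. Either alternative in (b) therefore gives infinitely many classes, and the second gives uncountably many.

## 5. Proof of Theorem A

Take $\mathcal X=X$. Lemma 3.1 gives (P1) and (P2). Lemma 3.2, formula (3.6) and Fatou's lemma give (P3).

If $\Phi(v)\le c$ and $\Gamma(v)\le1$, then (F2) and (3.6) bound $\int f(u)\cdot u$. So $f(u)$ is bounded in $L^2+L^{6/5}$, and (3.7) with $\delta=\frac12$ gives $\frac12\|u\|^2\le C\|u\|+1$. This proves (P4), also when $p=6$.

It remains to find subspaces on which $\Phi\to-\infty$. Let $\xi$ range over the infinite-dimensional space of divergence-free fields in $C_c^\infty(B_*)$. Put $j=\operatorname{curl}\xi$ and $w=\mathcal Rj$. Fix $\eta\in C_c^\infty(\Omega)$ equal to $1$ on $B_*$.

The field $h=\eta\operatorname{curl}(-\Delta)^{-1}\xi$ satisfies $\|h\|\le C\|\xi\|_2$ and $\langle j,h\rangle=\|\xi\|_2^2$. Hence $\|w\|\ge c_0\|\xi\|_2$ for some $c_0>0$. On the other hand,
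$$
\|w^-\|=\sup\Big\{\int\xi\cdot\operatorname{curl}z:\ z\in Z,\ \|z\|\le1\Big\}.
$$
For such $z$, the field $y=\mu^{-1}\operatorname{curl}z$ satisfies $\operatorname{div}(\mu y)=0$, and $\operatorname{curl}y=\varepsilon Mz$ is bounded in $L^2$. By Lemma 2.1 applied to $\eta y$, the fields $\operatorname{curl}z$ form a precompact subset of $L^2(B_*)$.

Require $\xi$ to be orthogonal to a finite $(c_0/2)$-net of this set. Then $\|w^-\|\le\frac{c_0}2\|\xi\|_2$, and
$$
\langle j,\mathcal Rj\rangle=\|w\|^2-2\|w^-\|^2\ge\tfrac12c_0^2\|\xi\|_2^2.
$$
Thus $\langle j,\mathcal Rj\rangle$ is positive definite on an infinite-dimensional space of smooth fields supported in $B_*$.

By (F2), $F(x,u)\ge c(|u|^\theta-1)$ on $B_*$. Hence $N^*(j)\le C(1+\|j\|_{\theta'}^{\theta'})$ for these fields, where $\theta'<2$. Lemma 3.3 now supplies subspaces of every finite dimension on which $\Phi\to-\infty$. Proposition 4.1 gives assertions 1 and 2, and Lemma 3.4 gives assertion 3.

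Finally, a solution with $J(u)\le0$ has $f(u)=0$ by (3.6) and (F2), and therefore $u=0$. $\square$

## 6. Proof of Theorem B

Put
$$
F=\tfrac\lambda2\chi\big(|u|^2-\log(1+|u|^2)\big),\qquad f=\lambda\chi su,\qquad s=\frac{|u|^2}{1+|u|^2}.
$$
Then (F1) holds with $p=4$, we have $\mathcal E=H$, and (1.3) reads $u=\sigma\mathcal Rf(u)$.

Consider the bounded self-adjoint operator $\mathcal B=\sigma\lambda\chi^{1/2}\mathcal R\chi^{1/2}$ on $L^2$. The form $Q(u,h)-\sigma t\lambda\int\chi u\cdot h$ defines an isomorphism $H\to H^*$ exactly when $1-t\mathcal B$ is invertible (the Birman–Schwinger principle). So (1.4) is equivalent to
$$
\max\operatorname{spec}\mathcal B>1. \tag{6.1}
$$

**Necessity.** For a nonzero solution, $\xi=\chi^{1/2}su$ is nonzero and $\mathcal B\xi=\chi^{1/2}u$. Since $s<1$,
$$
\langle\xi,\mathcal B\xi\rangle=\int\chi s|u|^2>\int\chi s^2|u|^2=\|\xi\|_2^2.
$$
This proves (6.1).

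**The reduction.** For $\sigma=1$ we take $\mathcal X=X$ and the functional of Section 3. Properties (P1)–(P3) hold as before.

For $\sigma=-1$, split $Z=\mathcal X\oplus\ker M$ spectrally, so that $\mathcal X\subset\mathcal V$. For $v\in\mathcal X$ put
$$
L_v(y,g)=\tfrac12\|y\|^2-\tfrac12\|g\|^2+N(v+y+g),\qquad y\in X,\quad g\in\ker M.
$$
We have $0\le D^2F\le\frac98\lambda\chi\le(1-\kappa)\lambda\varepsilon$ and $\|g\|^2=\lambda\int\varepsilon g\cdot g$. So $L_v$ is strongly convex in $y$, strongly concave in $g$, and has a Lipschitz gradient. It has a unique saddle point, which is a Lipschitz function of $v$.

Let $u(v)=v+y+g$ at the saddle point. Put $\Psi(v)=\max_g\min_yL_v$ and $\Phi=\frac12\|\cdot\|^2-\Psi$. The function $\Psi$ is convex, as a maximum of convex functions. The saddle inequalities show that it is $C^1$, with $\Psi'(v)h=\int f(u)\cdot h$.

Convexity of $N$ gives $N(v+g)\le\kappa N(v/\kappa)+\frac12\|g\|^2$. Therefore
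$$
0\le\Psi(v)\le CN(v)\le C\delta^2\|v\|^2+CN(T_\delta v),
$$
which yields (P1) and (P2). The proof of Lemma 3.2 applies with $\lambda\varepsilon u_n-f(u_n)$ in (3.8). Local convergence now follows from the strong monotonicity of $u\mapsto\lambda\varepsilon u-f(u)$.

For both signs, let $\Pi$ denote the spectral projection onto $\mathcal X$. Then
$$
\Phi(v)=\tfrac\sigma2Q(u,u)-N(u),\qquad \Phi'(v)\Pi h=\sigma Q(u,h)-\int f(u)\cdot h.
$$
So critical points correspond to solutions, (3.6) holds, and (P3) follows.

**Two estimates.** For $w\in H$, let $a(w)=w^+$ if $\sigma=1$, and $a(w)=w^-$ if $\sigma=-1$. Then
$$
\sigma Q\big(w,2a(w)-w\big)=\|w\|^2.
$$
Write $a(w)=\Pi w+g$ with $g\in\ker M$. If $\sigma=1$, then $g=0$ and we set $\kappa=\frac12$. For any function $0\le V\le\lambda\chi$,
$$
\int V|a(w)|^2\le(1-\kappa^2)\|w\|^2+(1+\kappa^{-1})\int V|\Pi w|^2. \tag{6.2}
$$
Also, for every measurable $D\subset\Omega$, Lemma 2.2 and Hölder's inequality give
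$$
\int_D\chi|\Pi w|^2\le\Big(C\delta^2+C_\delta\Big(\int_D\chi\Big)^{2/3}\Big)\|w\|^2. \tag{6.3}
$$

**Property (P4).** The integrand of $I$ is $\frac\lambda2\chi\,\Theta(|u|^2)$, where $\Theta(t)=\log(1+t)-t/(1+t)$. This function increases to infinity, and $\Theta(t)\sim t^2/2$ at zero.

On $\{\Phi\le c,\ \Gamma\le1\}$ the value of $I$ is bounded. Put $D=\{|u|>L\}$. Then $\|f(u)\|_{L^2(\Omega\setminus D)}\le C_L$ and $\int_D\chi\le C/\Theta(L^2)$. Testing with $2a(u)-u$ and using (3.9) on $D$ gives
$$
\|u\|^2\le C_L\|u\|+\lambda\int_D\chi|a(u)|^2+1.
$$
Apply (6.2) and (6.3), choosing first $\delta$ small and then $L$ large. The integral term is at most $(1-\kappa^2/2)\|u\|^2$, and (P4) follows.

**Sufficiency.** Assume (6.1). By density there is a nonzero finite-dimensional space of compactly supported fields $\xi$ on which $\mathcal B-1$ is positive definite. If $d\ge1$, its dimension can be arbitrarily large. Indeed, the spectral subspace of $\mathcal B$ for $(1,\infty)$ is nonzero and translation invariant, hence infinite-dimensional.

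Put $j=(\lambda\chi)^{1/2}\xi$. Since $F\ge\frac\lambda2\chi((1-\delta)|u|^2-C_\delta)$, on this space
$$
N^*(j)-\tfrac\sigma2\langle j,\mathcal Rj\rangle\le\frac{\|\xi\|_2^2}{2(1-\delta)}+C_\delta'-\tfrac12\langle\xi,\mathcal B\xi\rangle.
$$
For small $\delta$ the right side tends to $-\infty$.

The left side bounds $\Phi(\Pi w)$ from above, where $w=\sigma\mathcal Rj$. For $\sigma=1$ this is Lemma 3.3. For $\sigma=-1$, take $g$ to be the kernel component of $w$ in the definition of $\Psi$. This gives
$$
\Phi(\Pi w)\le\sup_{u\in w+X}\big(-\tfrac12Q(u,u)-\langle j,u\rangle\big)+N^*(j)=\tfrac12\langle j,\mathcal Rj\rangle+N^*(j).
$$
As in Lemma 3.3, we obtain a subspace of $\mathcal X$ of the same dimension on which $\Phi\to-\infty$. Proposition 4.1 gives existence and multiplicity.

**Decay.** Repeat the proof of Lemma 3.4 with $h=2a(w)-w$, where $w=\eta u$. With $V=\lambda\chi s1_{E_R}$ we obtain
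$$
\|w\|^2\le\int V|a(w)|^2+C\rho\|w\|.
$$
On $\{|u|\le\delta\}$ we have $V\le C\delta^2$. The measure of $\{|u|>\delta\}\cap E_R$ tends to zero as $R\to\infty$. So (6.2) and (6.3) give $\|w\|\le C\rho$ for large $R$, and we conclude as before. $\square$

## 7. Proof of Theorem D

The field $j=|U|^4U\in L^{6/5}$ is divergence free, so it annihilates all gradients in $L^6$. Put $A=(-\Delta)^{-1}j\in\dot H^1$. Then $\operatorname{curl}A=\operatorname{curl}U$, so $U=A+\nabla\phi$ with $\nabla\phi\in L^6$. Define
$$
m(R)=\|U\|_{L^6(E_R)},\qquad \ell(R)=R^{-3/2}\int_{B_R}|x||j|.
$$
By Hölder's inequality, for $K\ge1$,
$$
\ell(KR)\le K^{-3/2}\ell(R)+Cm(R)^5. \tag{7.1}
$$

*Step 1: the potential.* We claim that
$$
\|A\|_{L^6(E_{4R})}+\|\nabla A\|_{L^2(E_{4R})}\le C\big(\ell(R)+m(R)^5\big). \tag{7.2}
$$
Let $\eta\in C_c^\infty(B_{2R})$ be a cutoff equal to $1$ on $B_R$, with $|\nabla\eta|\le C/R$. By Sobolev's inequality, $(1-\eta)j$ contributes at most $Cm(R)^5$.

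Since $\operatorname{div}j=0$, we have $\int\eta j_i=-\int x_i\nabla\eta\cdot j$. Thus $|\int\eta j|\le CR^{1/2}m(R)^5$. Expanding the Newton kernel about the origin gives, for $|x|>4R$,
$$
|(-\Delta)^{-1}(\eta j)(x)|\le C|x|^{-1}R^{1/2}m(R)^5+C|x|^{-2}R^{3/2}\ell(2R).
$$
The gradient satisfies the same bound with an extra factor $|x|^{-1}$. Integrating and using (7.1) proves (7.2).

*Step 2: comparison with a $6$-harmonic function.* Let $\psi$ be the unique minimizer of $\int_{E_{4R}}|\nabla\psi|^6$ subject to $\psi=\phi$ on $\partial B_{4R}$, with no condition at infinity.

Let $r\ge4R$. By truncation and uniqueness, the supremum and infimum of $\psi$ on $\overline{E_r}$ are attained on $\partial B_r$. Apply Harnack's inequality [22] on $\partial B_{2r}$ to the nonnegative $6$-harmonic functions $\psi-\inf_{E_r}\psi$ and $\sup_{E_r}\psi-\psi$. Adding the two inequalities gives
$$
\operatorname{osc}_{E_{2r}}\psi\le2^{-\beta}\operatorname{osc}_{E_r}\psi
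$$
for a universal $\beta\in(0,1)$. The inequalities of Morrey and Caccioppoli give
$$
\operatorname{osc}_{\partial B_{4R}}\phi\le CR^{1/2}\|\nabla\phi\|_{L^6(E_{4R})},\qquad \|\nabla\psi\|_{L^6(E_{2r})}\le Cr^{-1/2}\operatorname{osc}_{E_r}\psi.
$$
The second uses a cutoff equal to $1$ near infinity, which is admissible here. Writing $\alpha=\|A\|_{L^6(E_{4R})}$, we obtain for $K\ge8$
$$
\|\nabla\psi\|_{L^6(E_{KR})}\le CK^{-1/2-\beta}\big(m(R)+\alpha\big).
$$

On $E_{4R}$, both $j$ and $|\nabla\psi|^4\nabla\psi$ annihilate $\nabla(\phi-\psi)=U-\nabla\psi-A$. By monotonicity,
$$
c\|U-\nabla\psi\|_{L^6(E_{4R})}^6\le\int_{E_{4R}}\big(j-|\nabla\psi|^4\nabla\psi\big)\cdot A\le C\big(m(R)+\alpha\big)^5\alpha.
$$
Young's inequality and (7.2) now yield
$$
m(KR)\le C_1K^{-1/2-\beta}m(R)+C_K\big(\ell(R)+m(R)^5\big), \tag{7.3}
$$
with $C_1$ independent of $K$.

*Step 3: iteration.* Put $\gamma=(1+\beta)/2$. Fix $K$ so large that $C_1K^{-1/2-\beta}$ and $K^{-3/2}$ are both at most $\frac12K^{-\gamma}$. Let $y=m+2K^\gamma C_K\ell$. Since $m(R)\to0$, (7.1) and (7.3) give $y(KR)\le K^{-\gamma}y(R)$ for all large $R$. Hence $m(R)=O(R^{-\gamma})$.

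Summing over dyadic annuli gives $\int|x||j|<\infty$. So $\ell(R)=O(R^{-3/2})$, and (7.2) gives
$$
\|A\|_{L^6(E_R)}+\|\nabla A\|_{L^2(E_R)}=O(R^{-3/2}).
$$
This proves the theorem. $\square$

Hölder's inequality on dyadic annuli also shows that
$$
A\in H^1(\mathbb R^3),\qquad \operatorname{curl}U\in L^{6/5}(\mathbb R^3). \tag{7.4}
$$

## 8. Proof of Theorem C

Multiplying the equation and the unknown by constants, we may assume $\mu_0=\chi_0=1$. We centre the ball $B_*$ on which equality holds at the origin. Now $F=\frac16\chi|u|^6$ and $\mathcal E=H\cap L^6$.

We use the following theorem of Mederski and Szulkin [20, Theorem 1.2]. There is $S>0$ such that
$$
\|\operatorname{curl}a\|_2^2\ge S\inf\big\{\|a+g\|_6^2:\ g\in L^6,\ \operatorname{curl}g=0\big\}
$$
for all $a\in L^6$ with $\operatorname{curl}a\in L^2$. Moreover, there is a solution $U$ as in Theorem D with $\|\operatorname{curl}U\|_2^2=\|U\|_6^6=S^{3/2}$. In particular, for divergence-free $j\in L^{6/5}$,
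$$
\int j\cdot a\le S^{-1/2}\|j\|_{6/5}\|\operatorname{curl}a\|_2. \tag{8.1}
$$

Following the scheme of Brezis and Nirenberg [8], we exclude vanishing below the level $\frac13S^{3/2}$, and then show that the mountain pass level lies below it.

### 8.1 Compactness

**Lemma 8.1.** *Let $(v_n)$ be bounded in $X$, and put $u_n=u(v_n)$ and $f_n=f(u_n)$. Along a subsequence there are sets $\Sigma_n$ with $|\Sigma_n|\to0$ and divergence-free fields $j_n\in L^{6/5}$ such that:*

*(i) $\|1_{\Sigma_n}f_n-j_n\|_{6/5}\to0$;*

*(ii) $\int_{\mathbb R^3\setminus\Sigma_n}f_n\cdot b_n\to0$ whenever $(b_n)$ is bounded in $L^6$ and tends to zero in $L^4$.*

*Proof.* We use the Kadec–Pełczyński splitting. The sequence $(f_n)$ is bounded in $L^{6/5}$. Along a subsequence, $\beta_L=\lim_n\int_{|f_n|>L}|f_n|^{6/5}$ exists for every $L\in\mathbb N$. Choose $L_n\to\infty$ so slowly that $\Sigma_n=\{|f_n|>L_n\}$ satisfies $\int_{\Sigma_n}|f_n|^{6/5}\to\inf_L\beta_L$. Then
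$$
f_n=1_{\Sigma_n}f_n+1_{\{|f_n|\le L\}}f_n+e_{n,L},\qquad \lim_{L\to\infty}\limsup_n\|e_{n,L}\|_{6/5}=0.
$$
For fixed $L$, the middle term is bounded in $L^{4/3}\cap L^2$. This gives (ii).

Let $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$, which is bounded on $L^q$ for $1<q<\infty$. Put $q_n=\mathbb Q(1_{\Sigma_n}f_n)$. Since $|\Sigma_n|\to0$, we have $q_n\to0$ in $L^{11/10}$.

By (3.5), $\operatorname{div}(\lambda\varepsilon u_n+f_n)=0$, so $\mathbb Qf_n$ is bounded in $L^2$. Hence $q_n=p_{n,L}-\mathbb Qe_{n,L}$, where $p_{n,L}$ is bounded in $L^2$ for fixed $L$. On the set $\{|q_n|\le2|p_{n,L}|\}$, interpolation gives $q_n\to0$ in $L^{6/5}$. Elsewhere $|q_n|\le2|\mathbb Qe_{n,L}|$. Letting $L\to\infty$ shows that $\|q_n\|_{6/5}\to0$. Take $j_n=1_{\Sigma_n}f_n-q_n$. $\square$

**Lemma 8.2.** *The conclusions of Lemma 3.2 hold, and hence so does (P3).*

*Proof.* Only the local convergence needs a new argument. In (3.8), $\nabla\phi_n$ is bounded in $L^6$. By (i), the contribution of $1_{\Sigma_n}f_n$ tends to zero. Using (ii), we obtain
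$$
\lambda\int\eta\varepsilon u_n\cdot(u_n-u)+\int_{\mathbb R^3\setminus\Sigma_n}\eta f_n\cdot(u_n-u)\to0.
$$
By monotonicity, the second integral is at least $\int_{\mathbb R^3\setminus\Sigma_n}\eta f(u)\cdot(u_n-u)$. This tends to zero, because $|\Sigma_n|\to0$ and $u_n\rightharpoonup u$ in $L^6$. So $u_n\to u$ in $L^2_{\rm loc}$. $\square$

**Lemma 8.3.** *If $(v_n)$ vanishes, $\Phi'(v_n)\to0$ and $\Phi(v_n)\to c>0$, then $c\ge\frac13S^{3/2}$.*

*Proof.* Fix $\delta\in(0,1)$. Let $\varrho_r$ be a compactly supported mollifier with $0\le\widehat{\varrho_r}\le1$. We first show that, for small $r$,
$$
\|\operatorname{curl}(v-\varrho_r*v)\|_2\le(1+\delta)\|v\|\qquad(v\in X). \tag{8.2}
$$
Split $v=v_{\rm hi}+v_{\rm lo}$ at a large spectral value $L$ of $M$. Since $\mu\le\mathrm{Id}$,
$$
\|\operatorname{curl}v_{\rm hi}\|_2^2\le\frac L{L-\lambda}\|v\|^2.
$$
The field $y=\mu^{-1}\operatorname{curl}v_{\rm lo}$ satisfies $\operatorname{div}(\mu y)=0$ and $\|y\|\le C_L\|v\|$. Decompose $y$ as in (2.2), with $\mu$ in place of $\varepsilon$. By compactness, the norm of $h\mapsto\mu h-\varrho_r*(\mu h)$ from $Y_R$ to $L^2$ tends to zero with $r$. Summing with bounded overlap gives $\|\mu y-\varrho_r*(\mu y)\|_2\le o(1)\|v\|$ as $r\to0$. This proves (8.2).

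Put $a_n=T_\delta v_n$. By (2.4), $a_n\to0$ in $L^4$, so $\varrho_r*a_n\to0$ in $L^6$. By (3.6), $\int\chi|u_n|^6\to3c$. Since $\chi\le1$, we get $\limsup\|f_n\|_{6/5}\le(3c)^{5/6}$. Lemma 8.1, (8.1) and (8.2) give
$$
\int f_n\cdot a_n=\int j_n\cdot(a_n-\varrho_r*a_n)+o(1)\le(1+\delta)S^{-1/2}(3c)^{5/6}\|u_n\|+o(1).
$$
Insert this in (3.7) and maximize over the value of $\|u_n\|$:
$$
3c\le\frac{(1+\delta)^2}{1-\delta}\,S^{-1}(3c)^{5/3}.
$$
Letting $\delta\to0$ proves the lemma. $\square$

### 8.2 The mountain pass level

**Lemma 8.4.** *There is $v\in X$ with $\sup_{t\ge0}\Phi(tv)<\frac13S^{3/2}$ and $\Phi(tv)\to-\infty$ as $t\to\infty$.*

*Proof.* Let $U$ be the extremal, let $A$ and $j$ be as in Section 7, and put
$$
A_s=s^{-1/2}A(\cdot/s),\qquad G_s=\operatorname{curl}A_s,\qquad j_s=\operatorname{curl}G_s=s^{-5/2}j(\cdot/s).
$$
Define $\langle j_s,h\rangle=\int G_s\cdot\operatorname{curl}h$ on $H$. By density of test fields in $\mathcal E$, this equals $\int j_s\cdot h$ for $h\in\mathcal E$. Theorem D gives, as $s\to0$,
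$$
\int\mu^{-1}G_s\cdot G_s=S^{3/2}+O(s^3),\qquad \alpha_s:=\int\chi^{-1/5}|j_s|^{6/5}=S^{3/2}+O(s^3). \tag{8.3}
$$
Let $w=\mathcal Rj_s$. We estimate its two components.

*The negative component.* Let $z$ range over the unit ball of $Z$. The fields $Mz$ are bounded in $\mathcal V$, hence precompact in $L^2_{\rm loc}$. The fields $y=\operatorname{curl}z$ are precompact in $L^2_{\rm loc}$ by Section 5. On $B_*$ they satisfy $\operatorname{div}y=0$ and $\operatorname{curl}y=\varepsilon Mz$. They are therefore precompact in $H^1(B')$, and so in $L^6(B')$, on a smaller concentric ball $B'$.

By (7.4), $s^{-1}G_s\rightharpoonup0$ in $L^{6/5}$. Also $\|G_s\|_{L^2(\mathbb R^3\setminus B')}=O(s^{3/2})$. Consequently,
$$
\|w^-\|=\sup_z\int G_s\cdot\operatorname{curl}z=o(s). \tag{8.4}
$$

*The positive component.* By (7.4), $A_s\in H$ and $\|A_s^-\|\le C\|A_s\|_2=O(s)$. Choose $\xi\in C_c^\infty$ with $\int\xi\cdot G_1=1$, and put $\xi_s=s^{-3/2}\xi(\cdot/s)$. Then
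$$
1-O(s)=\int\xi_s\cdot\operatorname{curl}A_s^+\le Cs^{-1}\|A_s^+\|_2.
$$
So $\|A_s^+\|_2\ge cs$ for small $s$. By spectral orthogonality and (8.3), there is $c_1>0$ such that, for small $s$,
$$
\|A_s^+\|^2\le\int\mu^{-1}G_s\cdot G_s-\lambda\int\varepsilon A_s^+\cdot A_s^+\le S^{3/2}-c_1s^2.
$$
By (8.4), $\langle j_s,A_s^+\rangle=S^{3/2}-\langle j_s,A_s^-\rangle=S^{3/2}+o(s^2)$. Since $\|w^+\|^2\ge2\langle j_s,A_s^+\rangle-\|A_s^+\|^2$, formula (2.1) gives
$$
\beta_s:=\langle j_s,\mathcal Rj_s\rangle\ge S^{3/2}+c_1s^2-o(s^2).
$$

Lemma 3.3 now yields
$$
\Phi(tw^+)\le\tfrac56\alpha_st^{6/5}-\tfrac12\beta_st^2\le\tfrac13\alpha_s^{5/2}\beta_s^{-3/2}.
$$
For small $s$, the last expression is less than $\frac13S^{3/2}$. $\square$

### 8.3 Conclusion

Properties (P1), (P3) and (P4) hold by Lemma 3.1, Lemma 8.2 and Section 5. By Lemma 8.4, there is a bounded Cerami sequence at a level $c\in(0,\frac13S^{3/2})$. By Lemma 8.3 it does not vanish. After translations, a subsequence converges weakly to a nonzero critical point, at which $\Phi=I\le c$.

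At critical points, (3.7) gives $\|v\|\le C\|f(u)\|_{6/5}\le C\Phi(v)^{5/6}$. Nonzero critical points are bounded away from zero, so the infimum of $\Phi$ over them lies in $(0,c]$. A minimizing sequence is bounded by (P4), and it does not vanish by Lemma 8.3. By (P3), a nonzero weak limit of its translates attains the infimum. This gives a ground state, and Lemma 3.4 gives the decay. $\square$
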